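\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Diverging cocycles with zero Lyapunov exponent]{Diverging $\SL$-cocycles with zero Lyapunov exponent over interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over almost every exchange of at least three intervals, we construct piecewise constant $\SL$-cocycles which generate a dense subgroup, have zero Lyapunov exponent, and whose renormalizations tend to infinity in the character variety exponentially fast in the number of steps. This answers a question of Ghazouani and Martin-Baillon. In genus at least two, every Kontsevich--Zorich exponent strictly between $0$ and $1$ occurs as the rate of divergence, and the cocycle can be taken to come from a representation of the closed surface group. Other rates occur as well: $1/2$ in genus one and $2/3$ for four intervals in genus two. Hence Forni's obstructions for the underlying map do not account for all speeds of divergence.
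\end{abstract}

\maketitle

\section{Introduction and main results}

The Birkhoff sums of a piecewise constant \emph{real} function over a typical interval exchange transformation (IET) are well understood. By the work of Zorich \cite{Zo2} and Forni \cite{Fo}, if the function has mean zero, its sums either grow more slowly than every power of $n$, or grow like $n^\theta$, where $\theta$ is one of finitely many Lyapunov exponents of the Kontsevich--Zorich cocycle. Finitely many linear obstructions decide which case occurs. Much less is known about products of piecewise constant \emph{matrices}.

Such products arise in the study of character varieties. A piecewise constant $\SL$-cocycle over an IET is a representation of the fundamental group of a punctured surface, and renormalization acts on it by mapping classes. Ghazouani and Martin-Baillon \cite{GM} proposed this as an approach to the dynamics of the mapping class group, and carried it out for exchanges of two intervals. They proved that a generic cocycle over a minimal exchange of two intervals is either uniformly hyperbolic, or has zero Lyapunov exponent and bounded renormalizations. In the last section of \cite{GM} they ask the following two questions.
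\begin{itemize}
\item[(Q1)] Can a non-elementary cocycle have zero Lyapunov exponent while its renormalizations tend to infinity at exponential speed?
\item[(Q2)] Can the set of cocycles with zero Lyapunov exponent be stratified by Forni's obstructions, in a way that reflects the speed of divergence?
\end{itemize}
Here a cocycle is \emph{elementary} if the group generated by its values has a finite orbit in the closed hyperbolic disc. In higher genus, diagonal cocycles have the behaviour described in (Q1), but they are elementary.

In this paper we answer (Q1) for almost every IET of three or more intervals (Theorem~\ref{main}). Concerning (Q2), we show that each rate of divergence given by Forni's obstructions is attained by non-elementary cocycles (Theorem~\ref{closed}), and that further rates occur (Theorem~\ref{new}). All three results come from one approximation theorem (Theorem~\ref{criterion}), which is stated in \S\ref{frames:sec} once the notation is in place.

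\subsection{Divergence of renormalizations}
Let $T=T_{\pi,\lambda}$ exchange subintervals $I_\alpha$ of $I=[0,1)$, indexed by an alphabet $\cA$ with $d$ letters. The combinatorial datum $\pi$ is always irreducible, and $\lambda$ is the vector of lengths. For $A=(A_\alpha)\in\SL^{\cA}$ put $A(x)=A_\alpha$ on $I_\alpha$, and
\[
A^{(n)}(x)=A(T^{n-1}x)\cdots A(Tx)A(x).
\]
The \emph{Lyapunov exponent} of $A$ is $\lim_n\frac1n\int\log\|A^{(n)}(x)\|\,dx$. We call $A$ \emph{dense} if the matrices $A_\alpha$ generate a dense subgroup of $\SL$. Dense cocycles are non-elementary.

After $k$ steps of Zorich's acceleration of Rauzy--Veech induction, one obtains the first return map of $T$ to an interval $I^k=\bigsqcup_\alpha I^k_\alpha$, with return time $q^k_\alpha$ on $I^k_\alpha$. The $k$-th \emph{renormalization} of $A$ consists of the matrices $A_{k,\alpha}=A^{(q^k_\alpha)}(x)$, $x\in I^k_\alpha$. We measure its size up to conjugacy by
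\[
\Delta_k(A)=\inf_{B\in\SL}\ \max_{\alpha\in\cA}\ \log\|BA_{k,\alpha}B^{-1}\|.
\]
Put $q_k=\max_\alpha q^k_\alpha$. For almost every $\lambda$ one has $q_k=e^{\chi k+o(k)}$, with $\chi>0$ depending only on $\pi$.

\begin{definition}
The cocycle $A$ \emph{diverges with exponent} $\theta>0$ if
\[
\Delta_k(A)=q_k^{\theta+o(1)}
\qquad\text{and}\qquad
\max_{m\le n}\ \sup_{x\in I}\ \log\|A^{(m)}(x)\|=n^{\theta+o(1)}.
\]
\end{definition}

If $\theta<1$, the second condition forces the Lyapunov exponent to vanish, while the first says that $\Delta_k(A)=e^{\theta\chi k+o(k)}$.

\begin{theorem}\label{main}
Let $d\ge3$. For every $\pi$ and almost every $\lambda$ there is a dense cocycle over $T_{\pi,\lambda}$ which diverges with an exponent $\theta\in(0,1)$. In particular, its Lyapunov exponent is zero and $\Delta_k(A)$ grows exponentially in $k$.
\end{theorem}

Thus (Q1) has a positive answer when speed is measured against the number of renormalization steps. One could instead read (Q1) as asking for matrices which are exponentially large in the \emph{return times}. This is impossible over a uniquely ergodic IET without connections. Indeed, by Furman's theorem \cite{Fu} applied to the symbolic model of $T$, a zero exponent gives $\sup_x\log\|A^{(n)}(x)\|=o(n)$.

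Stretched exponential growth of non-elementary cocycles is known in a different setting. Liu, Qu and Yao \cite{LQY} found it at certain energies in the spectrum of the Thue--Morse Hamiltonian, by studying the trace map of that substitution.

\subsection{Representations of closed surface groups}
The suspension of $T$ is a closed surface $X$ of genus $g$ with a set $\Sigma$ of $d-2g+1$ marked points. The group $\pi_1(X\setminus\Sigma)$ is free on loops indexed by $\cA$, so a cocycle is a representation of this group. Let
\[
1=\theta_1>\theta_2>\dots>\theta_g>0
\]
be the positive Kontsevich--Zorich exponents of the component of the stratum associated with $\pi$. Their positivity is due to Forni \cite{Fo}, and their simplicity to Avila and Viana \cite{AV}.

\begin{theorem}\label{closed}
Let $\pi$ have genus $g\ge2$. For almost every $\lambda$ and every $2\le i\le g$, there is a representation $\pi_1(X)\to\SL$ with dense image whose cocycle over $T_{\pi,\lambda}$ diverges with exponent $\theta_i$.
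\end{theorem}

So punctures are not needed. Theorems~\ref{main} and~\ref{closed} give non-elementary examples with zero exponent and unbounded renormalizations on every orientable surface of finite type and positive genus, except the torus with at most one puncture.

\subsection{Exponents which do not come from Birkhoff sums}
A positive diagonal cocycle with zero Lyapunov exponent can diverge only with one of the exponents $\theta_2,\dots,\theta_g$. This list is empty in genus one. For $g=2$ and $d=4$ it consists of $\theta_2=1/3$, by Bainbridge \cite{Ba}.

\begin{theorem}\label{new}
Assume that either
\begin{itemize}
\item[(1)] $g=1$, $d\ge3$ and $\theta=1/2$, or
\item[(2)] $g=2$, $d=4$ and $\theta=2/3$.
\end{itemize}
Then for almost every $\lambda$ there is a dense cocycle over $T_{\pi,\lambda}$ which diverges with exponent $\theta$.
\end{theorem}

If (Q2) is read as predicting that the possible speeds are those given by Forni's obstructions for $T$, the answer is therefore negative, even among dense cocycles. The new exponents belong to double covers of $X$. We do not classify all cocycles with zero Lyapunov exponent. In particular, we do not know whether the set of exponents of divergence over a typical IET is finite, or whether our representations can be chosen faithful.

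\subsection{Outline of the proofs and structure of the paper}
We start from an elementary cocycle which preserves the union of the two coordinate axes. We deform it so that it preserves a pair of transverse lines which \emph{vary monotonically with the point $x$}. In the frame formed by these lines, the deformed cocycle is again diagonal or antidiagonal, and its entries have bounded variation. This controls its growth. Since the lines are not constant, the cocycle is not elementary.

Each line field carries a generalized interval exchange with M\"obius branches, so our construction is related to the affine interval exchanges of Marmi, Moussa and Yoccoz \cite{MMY2}. The idea that a generalized interval exchange is shadowed under renormalization by an affine one is due to Ghazouani and Ulcigrai \cite{GU}. Here the shadow is prescribed in advance, and two line fields must be preserved by the same matrices. We achieve both with a single fixed point argument, of the kind used to construct conformal measures (compare \cite{DY}). It produces the line fields only up to a scaling factor, and a determinant identity then forces this factor to be $1$.

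Sections~\ref{iet:sec} and~\ref{KZ:sec} contain background on signed Birkhoff sums and on the exponents of double covers. The invariant frame is constructed in \S\ref{frames:sec}. We compute the rate of divergence in \S\ref{div:sec} and prove density in \S\ref{dense:sec}. The theorems above are deduced in \S\ref{final:sec}. The Appendix contains the proof of Proposition~\ref{correction}, which corrects functions of bounded variation by piecewise constant ones. It adapts the method of \cite{MMY1} and \cite{CF} to signed sums.

\section{Interval exchanges and signed Birkhoff sums}\label{iet:sec}

We refer to \cite{Yo} for the standard facts on IETs and their suspensions. Write $I_\alpha=[l_\alpha,r_\alpha)$, $Tx=x+w_\alpha$ on $I_\alpha$, and $TI_\alpha=[l'_\alpha,r'_\alpha)$. A vector in $\R^{\cA}$ is identified with a function constant on each $I_\alpha$. On $\R^{\cA}$ we use the maximum norm and the corresponding operator norm.

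\subsubsection*{Signed sums}
Fix a \emph{sign vector} $\vep\in\{\pm1\}^{\cA}$. For $f:I\to\R$ set
\[
\vep^{(n)}(x)=\prod_{0\le j<n}\vep(T^jx),\qquad
S_nf(x)=\sum_{0\le j<n}\vep^{(j)}(x)f(T^jx).
\]
We call these the \emph{sign} and the \emph{sum} of the orbit segment $x,\dots,T^{n-1}x$. They satisfy
\begin{equation}\label{add}
S_{m+n}f(x)=S_mf(x)+\vep^{(m)}(x)\,S_nf(T^mx).
\end{equation}
For $\vep\equiv1$ we recover ordinary Birkhoff sums. Let
\[
D(t)=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
W_1(t)=D(t),\quad W_{-1}(t)=JD(t).
\]
Since $D(t)J=JD(-t)$ and $J^2=-\Id$,
\begin{equation}\label{dihedral}
W_{\vep(T^{n-1}x)}\bigl(f(T^{n-1}x)\bigr)\cdots W_{\vep(x)}\bigl(f(x)\bigr)
=\pm W_{\vep^{(n)}(x)}\bigl(S_nf(x)\bigr).
\end{equation}

\subsubsection*{Renormalization}
A \emph{block of level $k$} is an orbit segment of length $q^k_\alpha$ starting in $I^k_\alpha$. Its sign $\vep^k_\alpha$ depends only on $\alpha$. Its sum defines a function $f_k=S_{q^k_\alpha}f$ on $I^k_\alpha$.

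A block of level $k+1$ is a concatenation of blocks of level $k$. Let $Q_k$ be the matrix which counts them, so that $q^{k+1}=Q_kq^k$. By \eqref{add}, for $\varphi\in\R^{\cA}$ we have $\varphi_{k+1}=Q^\vep_k\varphi_k$, where $Q_k^\vep$ counts the same blocks with signs. For $k\le l$ put $Q^\vep(k,l)=Q^\vep_{l-1}\cdots Q^\vep_k$, and define $Q(k,l)$ in the same way.

\begin{proposition}\label{typical}
For almost every $\lambda$, the map $T$ is minimal and uniquely ergodic, and the following hold for every sign vector $\vep$.
\begin{itemize}
\item[(Z1)] $\log\|Q_k\|=o(k)$, and $\log q^k_\alpha=\chi k+o(k)$ for every $\alpha$.
\item[(Z2)] For each non-zero $\varphi\in\R^{\cA}$, the limit $\theta(\varphi)=\lim_k\log|\varphi_k|/\log q_k$ exists.
\item[(Z3)] There are $\tau>0$ and complementary projections $P^u_k,P^c_k$ of $\R^{\cA}$, with $Q_k^\vep P^u_k=P^u_{k+1}Q_k^\vep$, such that for each $\eta>0$ and all $0\le k\le l$
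\[
\|Q^\vep(k,l)P^c_k\|\le C_\eta e^{\eta l},\qquad
\|Q^\vep(k,l)^{-1}P^u_l\|\le C_\eta e^{\eta l-\tau(l-k)}.
\]
The range $E^c$ of $P^c_0$ consists of $0$ and the vectors with $\theta(\varphi)\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
Unique ergodicity is the theorem of Masur \cite{Ma} and Veech \cite{Ve}. By \cite{Zo1}, the accelerated induction preserves an ergodic probability measure equivalent to Lebesgue measure, and $\log\|Q_0\|$ is integrable. This gives $\log\|Q_k\|=o(k)$ and $q_k=\|Q(0,k)\|=e^{\chi k+o(k)}$. For some $r$, the matrix $Q(0,r)$ has positive entries on a set of positive measure. By Birkhoff's theorem, $Q(k',k)$ therefore has positive entries for some $k'=k-o(k)$. Then $q^k_\alpha\ge q_{k'}$ for all $\alpha$, and (Z1) follows.

An elementary step of the induction changes a single letter $\alpha$. For some $\beta\ne\alpha$, it replaces $\vep_\alpha$ by $\vep_\alpha\vep_\beta$, and $\varphi_\alpha$ by $\varphi_\alpha\pm\varphi_\beta$ or $\varphi_\beta\pm\varphi_\alpha$. Hence $\vep\mapsto\vep^1$ is a bijection and $\det Q^\vep_0=\pm1$. The induction, extended to sign vectors, thus preserves the product of Zorich's measure with counting measure. As $\|Q^\vep_0\|\le\|Q_0\|$, the cocycle $Q^\vep$ and its inverse are log-integrable. Now (Z2) and (Z3) are Oseledets' theorem for the natural extension, with tempered constants (see \cite{BP}). The ranges of $P^u_k$ and $P^c_k$ are the sums of the Oseledets spaces with positive and with non-positive exponents.
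\end{proof}

From now on $T$ is assumed to satisfy these conclusions.

\begin{lemma}\label{sums}
If $\theta\ge0$ and $\|f_k\|_\infty\le q_k^{\theta+o(1)}$, then $\|S_nf\|_\infty\le n^{\theta+o(1)}$. If $\varphi\in\R^{\cA}$ and $\theta(\varphi)>0$, then $\max_{m\le n}\|S_m\varphi\|_\infty=n^{\theta(\varphi)+o(1)}$.
\end{lemma}

\begin{proof}
Let $L$ be the largest level with $\min_\alpha q^L_\alpha\le n$. An orbit segment of length $n$ contains no block of level $L+1$. Splitting it into maximal blocks, we use at most $2\|Q_l\|$ blocks of each level $l\le L$. By \eqref{add},
\[
\|S_nf\|_\infty\le\sum_{l\le L}2\|Q_l\|\,\|f_l\|_\infty,
\]
and (Z1) gives the upper bounds. For the lower bound, take the largest $k$ with $q_k\le n$. Then $q_k=n^{1+o(1)}$ and $\max_{m\le n}\|S_m\varphi\|_\infty\ge|\varphi_k|$.
\end{proof}

\subsubsection*{Corrections}
Let $\cB$ be the space of families $f=(f_\alpha)$, where $f_\alpha$ has bounded variation on the \emph{closed} interval $[l_\alpha,r_\alpha]$. Put $\Var f=\sum_\alpha\Var f_\alpha$ and $\|f\|_{\cB}=\sup|f|+\Var f$. We view $f$ as a function on $I$ by restricting each $f_\alpha$ to $I_\alpha$.

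\begin{definition}
A \emph{correction operator} is a bounded linear map $\Pi:\cB\to\R^{\cA}$ such that
\begin{itemize}
\item[(a)] $\|S_n(f-\Pi f)\|_\infty\le n^{o(1)}$ for every $f\in\cB$;
\item[(b)] $\Pi f^j\to\Pi f$ whenever $(f^j)$ is bounded in $\cB$ and each $f^j_\alpha$ converges to $f_\alpha$ almost everywhere and at both endpoints.
\end{itemize}
\end{definition}

\begin{proposition}\label{correction}
For every sign vector there is a correction operator.
\end{proposition}

The proof is in Appendix~\ref{app}.

\section{The Kontsevich--Zorich exponents of double covers}\label{KZ:sec}

\subsubsection*{The boundary operator}
The surface $X$, with small discs around $\Sigma$ removed, is obtained by thickening $I$ and attaching a band from each $I_\alpha$ to $TI_\alpha$. The band with index $\alpha$ gives the corresponding generator of $\pi_1(X\setminus\Sigma)$.

The boundary circle around $z\in\Sigma$ follows some left edges of bands, from $l_\alpha$ to $l'_\alpha$, and some right edges, from $r'_\alpha$ to $r_\alpha$. Each of these edges begins at the point of $[0,1]$ where the previous one ends. Let $L_z$ and $R_z$ be the sets of letters whose left and right edges are used. Every letter lies in exactly one $L_z$ and in exactly one $R_z$. For $f\in\cB$ define $\partial f\in\R^\Sigma$ by
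\[
\partial_zf=\sum_{\alpha\in L_z}f_\alpha(l_\alpha)-\sum_{\alpha\in R_z}f_\alpha(r_\alpha).
\]
Let $\R_0^\Sigma$ be the hyperplane of vectors with sum zero.

\begin{lemma}\label{abelian}
Let $\vep\equiv1$. For almost every $\lambda$, each $\theta_i$ equals $\theta(\varphi)$ for some $\varphi\in\R^{\cA}$ with $\partial\varphi=0$. Moreover, $\partial$ maps $E^c$ onto $\R^\Sigma_0$.
\end{lemma}

\begin{proof}
Identify $\R^{\cA}$ with $H^1(X\setminus\Sigma,\R)$. Then $\partial\varphi$ lists the periods of $\varphi$ around the punctures. So $\partial:\R^{\cA}\to\R^\Sigma$ has kernel $H^1(X,\R)$ and image $\R^\Sigma_0$. On the kernel, the values of $\theta$ are $\pm\theta_1,\dots,\pm\theta_g$. The induction preserves the periods around punctures, so all exponents on the quotient vanish. Hence $E^c$ has codimension $g$ in $\R^{\cA}$, and $E^c\cap H^1(X,\R)$ has codimension $g$ in $H^1(X,\R)$. It follows that $E^c+H^1(X,\R)=\R^{\cA}$.
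\end{proof}

\subsubsection*{Double covers}
A sign vector $\vep\not\equiv1$ is a non-trivial homomorphism $\pi_1(X\setminus\Sigma)\to\{\pm1\}$. It defines a connected double cover $\widehat X\to X$ unbranched outside $\Sigma$, and all such covers arise in this way. The quotient of $\R^{\cA}$ by the line through $(1-\vep_\alpha)_\alpha$ is the first cohomology of $X\setminus\Sigma$ twisted by $\vep$. This is the anti-invariant part of the cohomology of the punctured cover, and $Q^\vep_k$ is the change of basis given by the induction.

The line contributes a zero exponent, because $S_n(1-\vep)=1-\vep^{(n)}$. So do the periods around punctures, which are preserved up to sign. Thus the non-zero values of $\theta(\varphi)$ are the non-zero Kontsevich--Zorich exponents of the anti-invariant part of $H^1(\widehat X,\R)$. They are taken with respect to an ergodic component of the Masur--Veech measure lifted to the locus of covers. These components are $\SL$-invariant.

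We use two results about ergodic $\SL$-invariant probability measures. First, in genus two the second exponent is $1/3$ if the form has a double zero, and $1/2$ if it has two simple zeros \cite{Ba}. Second, on a hyperelliptic locus lying over a stratum of quadratic differentials on the sphere with singularities of orders $d_j$, the sum of the non-negative exponents is
\begin{equation}\label{EKZ}
\frac14\sum_{d_j\text{ odd}}\frac1{d_j+2}.
\end{equation}
This is the formula of Eskin, Kontsevich and Zorich \cite{EKZ}; its regularity assumption always holds by \cite{AMY}.

\begin{lemma}\label{covers}
In each case of Theorem~\ref{new}, for almost every $\lambda$ there are $\vep$ and $\varphi$ with $\theta(\varphi)=\theta$.
\end{lemma}

\begin{proof}
In case (1), $X$ is a torus with $d-1\ge2$ marked points. Take a double cover branched at exactly two of them. It has genus two and two simple zeros. Its invariant cohomology has exponents $\pm1$, so its anti-invariant cohomology has exponents $\pm1/2$.

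Case (2) is a computation made for the wind-tree model in \cite{DHL}. The surface $X$ is a double cover of a sphere, on which the quadratic differential has one simple zero and five simple poles. Let $Y$ be the double cover of this sphere branched at the zero and at one pole. Let $\widehat X$ be the normalized fibre product of $X$ and $Y$. It is an unbranched double cover of $X$, of genus three. It is also a double cover of the sphere $Y$, where the differential has a zero of order $4$ and eight simple poles. By \eqref{EKZ}, its three non-negative exponents have sum $2$. The invariant part contributes $1+1/3$, and the remaining exponent is $2/3$.
\end{proof}

\section{Invariant frames}\label{frames:sec}

We can now state the approximation theorem.

\begin{theorem}\label{criterion}
Let $\vep$ be a sign vector and let $\varphi\in\R^{\cA}$ satisfy $0<\theta(\varphi)<1$. Then the elementary cocycle $(W_{\vep_\alpha}(\varphi_\alpha))_\alpha$ is a limit of dense cocycles which diverge with exponent $\theta(\varphi)$.
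\end{theorem}

This section constructs the approximating cocycles. Their properties are proved in \S\S\ref{div:sec}--\ref{dense:sec}. Throughout, $\delta>0$ is a small parameter, and constants in $O(\cdot)$ do not depend on $\delta$.

For $t\in\R$ and for $p=(p_+,p_-)$ near the origin, put
\[
e_+(t)=\binom1t,\qquad e_-(t)=\binom{-t}1,\qquad
C(p)=\frac1{\sqrt{1+p_+p_-}}\begin{pmatrix}1&-p_-\\p_+&1\end{pmatrix}.
\]
Thus $C(p)\in\SL$, and its columns are proportional to $e_+(p_+)$ and $e_-(p_-)$. The letter $\sigma$ will denote either of the signs $\pm$.

Let $\Lambda$ be the intersection of $[0,1]$ with the group generated by the lengths $\lambda_\alpha$. It is countable and dense. Let $\cH_\delta$ be the set of pairs $h=(h_+,h_-)$ of non-decreasing functions on $\Lambda$ such that $h(0)=(0,0)$ and
\[
h_+(1)=h_-(1)=\delta\quad\text{if }\vep\equiv1,\qquad
h_+(1)+h_-(1)=\delta\quad\text{if }\vep\not\equiv1.
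\]
With the topology of pointwise convergence, $\cH_\delta$ is compact, convex and metrizable. We extend each $h_\sigma$ to $[0,1]$ by $h_\sigma(x)=\sup\{h_\sigma(y):y\in\Lambda,\ y\le x\}$. By monotonicity, convergence in $\cH_\delta$ implies convergence of the extensions almost everywhere.

\begin{proposition}\label{frame}
Let $\vep,\varphi$ be as in Theorem~\ref{criterion}, and let $\Pi$ be a correction operator. For every small enough $\delta$ there are $A\in\SL^{\cA}$, $h\in\cH_\delta$ and $\psi\in\cB$ such that
\begin{itemize}
\item[(i)] $A_\alpha\,C(h(x))=C(h(x+w_\alpha))\,W_{\vep_\alpha}(\psi_\alpha(x))$ for all $\alpha$ and all $x\in[l_\alpha,r_\alpha]$;
\item[(ii)] $\psi-\varphi=f-\Pi f$ for some $f\in\cB$;
\item[(iii)] $A_\alpha=W_{\vep_\alpha}(\varphi_\alpha)+O(\delta)$ for all $\alpha$.
\end{itemize}
\end{proposition}

We first record how a single matrix acts on frames.

\begin{lemma}\label{local}
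Let $s=\pm1$, $|v|\le|\varphi|+1$, $p,p'\in[0,\delta]^2$, and $B=C(p')W_s(v)C(p)^{-1}$. If $\delta$ is small, there are positive affine functions $m_\sigma$ and M\"obius maps $M_\sigma$ on $[0,\delta]$ such that
\begin{equation}\label{action}
B\,e_\sigma(t)=\pm\,m_\sigma(t)\,e_{s\sigma}(M_\sigma(t)),
\end{equation}
with a minus sign exactly when $s$ and $\sigma$ are both negative. They satisfy $M_\sigma(p_\sigma)=p'_{s\sigma}$ and
\[
M_\sigma=O(\delta),\qquad \log m_\sigma=\sigma v+O(\delta),\qquad(\log m_\sigma)'=O(1).
\]
For $a,b,t_+,t_-\in[0,\delta]$ we have
\begin{gather}
M_\sigma(b)-M_\sigma(a)=\frac{b-a}{m_\sigma(a)\,m_\sigma(b)},\label{increment}\\
1+t_+t_-=m_+(t_+)\,m_-(t_-)\,\bigl(1+M_+(t_+)M_-(t_-)\bigr).\label{det}
\end{gather}
Finally, put $t=(t_+,t_-)$, $t'_{s\sigma}=M_\sigma(t_\sigma)$ and $\gamma(t)=\frac12\log\bigl(m_+(t_+)/m_-(t_-)\bigr)$. Then
\begin{equation}\label{framechange}
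B\,C(t)=C(t')\,W_s(\gamma(t)).
\end{equation}
\end{lemma}

\begin{proof}
We have $B=W_s(v)+O(\delta)$ and $W_s(v)e_\sigma(0)=\pm e^{\sigma v}e_{s\sigma}(0)$, with the stated sign. Define $\pm m_\sigma(t)$ to be the coordinate of $Be_\sigma(t)$ along $e_{s\sigma}(0)$. This gives \eqref{action} and the estimates. By its definition, $B$ maps the line through $e_\sigma(p_\sigma)$ to the line through $e_{s\sigma}(p'_{s\sigma})$, so $M_\sigma(p_\sigma)=p'_{s\sigma}$.

The matrix $B$ preserves the determinants
\[
\det(e_\sigma(a),e_\sigma(b))=b-a,\qquad \det(e_+(t_+),e_-(t_-))=1+t_+t_-.
\]
This gives \eqref{increment} and \eqref{det}. Equation \eqref{framechange} is \eqref{action} applied to the two columns of $C(t)$, with the normalization computed from \eqref{det}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{frame}]
\emph{Step 1: the fixed point.} Let $V$ be the closed ball of radius $1$ around $\varphi$ in $\R^{\cA}$. For $(h,v)\in\cH_\delta\times V$ define
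\[
A_\alpha=C(h(l'_\alpha))\,W_{\vep_\alpha}(v_\alpha)\,C(h(l_\alpha))^{-1}.
\]
Let $m_{\alpha,\sigma}$, $M_{\alpha,\sigma}$ and $\gamma_\alpha$ be given by Lemma~\ref{local} for $B=A_\alpha$. Put $\psi_\alpha=\gamma_\alpha\circ h$ on $[l_\alpha,r_\alpha]$. Since $h_\pm$ are monotone with values in $[0,\delta]$, the estimates of that lemma give
\begin{equation}\label{small}
\|\psi-v\|_{\cB}=O(\delta).
\end{equation}

The intervals $[l'_\alpha,r'_\alpha]$ tile $[0,1]$. So there is a unique pair $\tilde h$ of functions on $\Lambda$, with $\tilde h(0)=(0,0)$, such that
\[
\tilde h_{\vep_\alpha\sigma}(x+w_\alpha)-\tilde h_{\vep_\alpha\sigma}(l'_\alpha)
=M_{\alpha,\sigma}(h_\sigma(x))-M_{\alpha,\sigma}(h_\sigma(l_\alpha))
\]
for all $\alpha$, $\sigma$ and $x\in\Lambda\cap[l_\alpha,r_\alpha]$. By \eqref{increment}, these functions are non-decreasing, and their increments are comparable to the corresponding increments of $h$. Hence there are unique numbers $\kappa_\pm>0$, required to be equal if $\vep\not\equiv1$, such that $(\kappa_+\tilde h_+,\kappa_-\tilde h_-)\in\cH_\delta$. They satisfy $\log\kappa_\pm=O(1)$. Define
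\[
\Phi(h,v)=\bigl((\kappa_+\tilde h_+,\kappa_-\tilde h_-),\ \varphi-\Pi(\psi-v)\bigr).
\]

By \eqref{small}, $\Phi$ maps $\cH_\delta\times V$ into itself for small $\delta$. Each coordinate of its first component is a continuous function of $v$ and of finitely many values of $h$. Its second component is continuous by \eqref{small} and property (b) of $\Pi$. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point $(h,v)$, which we keep for the rest of the proof.

The equation $v=\varphi-\Pi(\psi-v)$ gives (ii) with $f=\psi-v$. It also gives $v=\varphi+O(\delta)$, and hence (iii). From (ii), property (a) of $\Pi$, Lemma~\ref{sums} and $\theta(\varphi)<1$, we get
\begin{equation}\label{sublinear}
\|S_n\psi\|_\infty=o(n).
\end{equation}
Note that $\kappa_{\vep_\alpha\sigma}=\kappa_\sigma$ in all cases, and that $M_{\alpha,\sigma}(h_\sigma(l_\alpha))=h_{\vep_\alpha\sigma}(l'_\alpha)$. The first component of the fixed point equation therefore reads
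\begin{equation}\label{fixed}
h_{\vep_\alpha\sigma}(x+w_\alpha)-h_{\vep_\alpha\sigma}(l'_\alpha)
=\kappa_\sigma\bigl(M_{\alpha,\sigma}(h_\sigma(x))-h_{\vep_\alpha\sigma}(l'_\alpha)\bigr).
\end{equation}
Taking suprema, we see that this holds for every $x\in[l_\alpha,r_\alpha]$. If $\kappa_\pm=1$, then (i) follows from \eqref{fixed} and \eqref{framechange}. It remains to prove that $\kappa_\pm=1$.

\smallskip
\emph{Step 2: a formula for $\kappa_\pm$.} For $x\in I_\alpha$ set
\[
\omega(x)=\log m_{\alpha,+}(h_+(x))+\log m_{\alpha,-}(h_-(x)).
\]
Then $\omega$ has bounded variation, and $2\log m_{\alpha,\sigma}(h_\sigma(x))=\omega(x)+2\sigma\psi(x)$. We claim that
\begin{equation}\label{kappa}
\log\kappa_+=\log\kappa_-=\int_I\omega\,dx.
\end{equation}

For $U=[a,b)$ write $\nu_\sigma(U)=h_\sigma(b)-h_\sigma(a)$. If $U\subset I_\alpha$, then \eqref{fixed} and \eqref{increment} give
\begin{align*}
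\nu_{\vep_\alpha\sigma}(TU)
&=\frac{\kappa_\sigma\,\nu_\sigma(U)}{m_{\alpha,\sigma}(h_\sigma(a))\,m_{\alpha,\sigma}(h_\sigma(b))}\\
&=\kappa_\sigma\,\nu_\sigma(U)\exp\bigl(-\omega(a)-2\sigma\psi(a)+O(\nu_\sigma(U))\bigr).
\end{align*}
Fix $n$. Partition $I$ into finitely many intervals $U=[a,b)$ for which the sets $T^jU$, $0\le j<n$, are pairwise disjoint and each lies in a single $I_\alpha$. This is possible because $T$ has no periodic points. Iterate the last formula. By disjointness the error terms add up to $O(\delta)$, so
\[
\nu_{\vep^{(n)}(a)\sigma}(T^nU)
=\nu_\sigma(U)\exp\Bigl(n\log\kappa_\sigma-\sum_{j<n}\omega(T^ja)-2\sigma S_n\psi(a)+O(\delta)\Bigr).
\]
By unique ergodicity and \eqref{sublinear}, the exponent equals $n(\log\kappa_\sigma-\int\omega)+o(n)$, uniformly in $a$.

Now sum over $U$, and also over $\sigma$ if $\vep\not\equiv1$. The left-hand sides add up to $\delta$, and so do the numbers $\nu_\sigma(U)$. Letting $n\to\infty$ proves \eqref{kappa}.

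\smallskip
\emph{Step 3: the factor is $1$.} Write $\kappa$ for the common value of $\kappa_\pm$, and let $u=\log(1+h_+h_-)$. For $x\in I_\alpha$, identity \eqref{det} says that
\[
\omega(x)=u(x)-\log\bigl(1+M_{\alpha,+}(h_+(x))\,M_{\alpha,-}(h_-(x))\bigr).
\]
By \eqref{fixed},
\[
h_{\vep_\alpha\sigma}(Tx)-M_{\alpha,\sigma}(h_\sigma(x))=O(\delta|\kappa-1|),
\]
and both terms on the left are $O(\delta)$. Therefore
\[
\omega(x)=u(x)-u(Tx)+O(\delta^2|\kappa-1|).
\]
Integrate over $I$ and use \eqref{kappa}. Since $\log\kappa=O(1)$, we obtain
\[
|\log\kappa|=O(\delta^2|\kappa-1|)=O(\delta^2|\log\kappa|).
\]
For small $\delta$ this forces $\kappa=1$.
\end{proof}

\section{Divergence}\label{div:sec}

In this section and the next, $A,h,\psi$ are given by Proposition~\ref{frame} and $\theta=\theta(\varphi)$. Put $F(x)=C(h(x))=\Id+O(\delta)$. By (i) and \eqref{dihedral},
\begin{equation}\label{product}
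A^{(n)}(x)=\pm F(T^nx)\,W_{\vep^{(n)}(x)}\bigl(S_n\psi(x)\bigr)\,F(x)^{-1}.
\end{equation}
By (ii) and Lemma~\ref{sums},
\begin{equation}\label{growth}
\max_{m\le n}\|S_m\psi\|_\infty=n^{\theta+o(1)}.
\end{equation}
For small $\delta$, the diagonal entries of $F(x)^{-1}F(T^nx)$ are at least $1/2$. Hence
\begin{equation}\label{trace}
|\tr A^{(n)}(x)|\ge\tfrac12\,e^{|S_n\psi(x)|}\qquad\text{whenever }\vep^{(n)}(x)=1.
\end{equation}

\begin{proposition}\label{diverges}
For small $\delta$, the cocycle $A$ diverges with exponent $\theta$.
\end{proposition}

To use \eqref{trace} we need segments of positive sign with large sums. The next lemma provides them.

\begin{lemma}\label{even}
Let $U\subset I$ and $f:I\to\R$. Suppose that every orbit segment of length $R$ meets $U$, and that $\|S_mf\|_\infty\le b$ for all $m\le R$. If $|S_nf(x)|=H>3b$, then there are $0\le i<j\le n$ such that $T^ix,T^jx\in U$ and
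\[
\vep^{(j-i)}(T^ix)=1,\qquad |S_{j-i}f(T^ix)|\ge\tfrac12(H-3b).
\]
\end{lemma}

\begin{proof}
Consider the numbers $s_i=S_if(x)$ for the times $i\le n$ with $T^ix\in U$. By \eqref{add}, consecutive ones differ by at most $b$, and the first and the last differ by at least $H-2b$. Divide these times into two classes according to $\vep^{(i)}(x)$. Suppose that the numbers $s_i$ have diameter at most $H'$ within each class. Either only one class occurs, or two consecutive times lie in different classes. In both cases $H-2b\le2H'+b$.

So some $i<j$ in the same class satisfy $|s_j-s_i|\ge(H-3b)/2$. The segment between them has sign $1$ and sum $\pm(s_j-s_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diverges}]
By \eqref{product}, $\log\|A^{(n)}(x)\|=|S_n\psi(x)|+O(1)$. Together with \eqref{growth}, this gives the required growth of the products, and also $\Delta_k(A)\le q_k^{\theta+o(1)}$.

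For the lower bound, fix $\eta>0$. By \eqref{growth}, some segment of length at most $q_k^{1+\eta}$ has a sum of absolute value $q_k^{\theta(1+\eta)+o(1)}$. Apply Lemma~\ref{even} to $f=\psi$, with $U=I^k$, $R=q_k$ and $b=q_k^{\theta+o(1)}$. We obtain a subsegment which has sign $1$, is a concatenation of blocks of level $k$, and has a sum of absolute value at least $q_k^{\theta(1+\eta)-o(1)}$. By (Z1), the number $N$ of these blocks is at most $q_k^{\eta+o(1)}$.

Let $G$ be the product of the cocycle along this subsegment. It is a product of $N$ matrices $A_{k,\alpha}$. Since the trace is invariant under conjugation,
\[
\log|\tr G|\le\log2+N\Delta_k(A).
\]
Comparing with \eqref{trace}, we get $\Delta_k(A)\ge q_k^{\theta(1+\eta)-\eta-o(1)}$. Let $\eta$ tend to $0$.
\end{proof}

\section{Density}\label{dense:sec}

Let $\Gamma$ be the group generated by the matrices $A_\alpha$.

\begin{proposition}\label{dense}
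For small $\delta$, the group $\Gamma$ is dense in $\SL$.
\end{proposition}

We show first that $h$ is not constant, and then that $\Gamma$ is non-elementary.

\begin{lemma}\label{nonconstant}
Neither $h_+$ nor $h_-$ is constant on $(0,1)$.
\end{lemma}

\begin{proof}
Recall the notation $\nu_\sigma([a,b))=h_\sigma(b)-h_\sigma(a)$. By \eqref{fixed} and \eqref{increment}, for a half-open interval $U\subset I_\alpha$,
\begin{equation}\label{null}
\nu_\sigma(U)=0\iff\nu_{\vep_\alpha\sigma}(TU)=0.
\end{equation}
Suppose that $h_\sigma$ is constant on $(0,1)$. Choose a letter $\alpha$, with $\vep_\alpha=-1$ if there is such a letter. Choose $U$ with closure in the interior of $I_\alpha$. Then $\nu_\sigma(U)=\nu_\sigma(TU)=0$.

By minimality, $I$ is a finite union of intervals obtained by iterating subintervals of $U$ until their first return to $U$. If $\vep\equiv1$, then \eqref{null} gives $\nu_\sigma(I)=0$. If $\vep\not\equiv1$, then \eqref{null} first gives $\nu_{-\sigma}(U)=0$, and then $\nu_+(I)=\nu_-(I)=0$. Both conclusions contradict the definition of $\cH_\delta$.
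\end{proof}

\begin{lemma}\label{nonelementary}
The group $\Gamma$ is non-elementary.
\end{lemma}

\begin{proof}
Let $U\subset I$ be any interval. By minimality, orbits visit $U$ with bounded gaps. By \eqref{growth} and Lemma~\ref{even}, there are $x_j$ and $n_j$ with
\[
x_j,\ T^{n_j}x_j\in U,\qquad \vep^{(n_j)}(x_j)=1,\qquad |S_{n_j}\psi(x_j)|\to\infty.
\]
By \eqref{trace}, the matrices $G_j=A^{(n_j)}(x_j)$ are hyperbolic for large $j$.

Pass to a subsequence along which $h(x_j)\to p$, $h(T^{n_j}x_j)\to p'$, and the sums have a constant sign $\sigma$. By \eqref{product}, up to scalars $G_j$ converges to a matrix of rank one with image $\R e_\sigma(p'_\sigma)$ and kernel $\R e_{-\sigma}(p_{-\sigma})$. These two lines are distinct, so they are the limits of the two eigenlines of $G_j$.

Suppose that $\Gamma$ is elementary. As it contains hyperbolic elements, its finite orbit lies on the boundary circle $\mathbb{P}^1(\R)$. A point $\xi$ of this orbit is fixed by a power of each hyperbolic element of $\Gamma$, and hence by the element itself. By the previous paragraph, for every interval $U$ we can write
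\[
\xi=\R e_\sigma(t)\qquad\text{for some }\sigma\text{ and some }t\in\overline{h_\sigma(U)}.
\]
The lines $\R e_+(t)$ and $\R e_-(t)$, $t\in[0,\delta]$, are all distinct, so $\sigma$ and $t$ do not depend on $U$. A monotone function whose values approach $t$ on every subinterval is equal to $t$ on $(0,1)$. This contradicts Lemma~\ref{nonconstant}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
A non-elementary subgroup of $\SL$ is discrete or dense. Indeed, it normalizes the Lie algebra of its closure, and the normalizer of a proper non-zero subalgebra is elementary. So it suffices to show that $\Gamma$ is not discrete.

Apply Lemma~\ref{even} to $\varphi$ with $U=I$. We find $x$ and $n$, independent of $\delta$, with $\vep^{(n)}(x)=1$ and $t=S_n\varphi(x)\ne0$. Put
\[
G=A^{(n)}(x),\qquad G_\alpha=A_\alpha GA_\alpha^{-1},\qquad Z_\alpha=G_\alpha G^{-\vep_\alpha}.
\]
By (iii) and \eqref{dihedral}, as $\delta\to0$ we have $G\to\pm D(t)$ and $G_\alpha\to\pm D(\vep_\alpha t)$, with the same sign. Hence $Z_\alpha\to\Id$. For small $\delta$, the matrix $G$ is therefore hyperbolic and
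\[
|\tr^2Z_\alpha-4|+|\tr[Z_\alpha,G]-2|<1\qquad\text{for all }\alpha.
\]

Suppose that $\Gamma$ is discrete. By J\o rgensen's inequality \cite[\S5.4]{Be}, the group $\langle Z_\alpha,G\rangle=\langle G_\alpha,G\rangle$ is elementary. Two hyperbolic elements of a discrete elementary group have the same axis. So every $A_\alpha$ preserves the axis of $G$, contrary to Lemma~\ref{nonelementary}.
\end{proof}

\section{Final arguments}\label{final:sec}

\subsection{The approximation theorem and the new exponents}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Take a correction operator from Proposition~\ref{correction} and apply Proposition~\ref{frame}. For small $\delta$, the resulting cocycle diverges with exponent $\theta(\varphi)$ by Proposition~\ref{diverges}, and is dense by Proposition~\ref{dense}. By (iii), it tends to the given elementary cocycle as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
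Apply Theorem~\ref{criterion} to the pair $\vep,\varphi$ given by Lemma~\ref{covers}.
\end{proof}

\subsection{Removing the punctures}
In this subsection $\vep\equiv1$. We choose the correction operator so that the holonomies around all punctures have the same eigenvalues. The following lemma then shows that they are trivial.

\begin{lemma}\label{total}
The function $\psi$ constructed in the proof of Proposition~\ref{frame} satisfies $\sum_{z\in\Sigma}\partial_z\psi=0$.
\end{lemma}

\begin{proof}
The upper left entry of $C^{-1}dC$ is the one-form
\[
\beta=\frac{p_-\,dp_+-p_+\,dp_-}{2(1+p_+p_-)}.
\]
Put $M_\alpha=M_{\alpha,+}\times M_{\alpha,-}$. By \eqref{framechange}, $A_\alpha C(p)=C(M_\alpha p)D(\gamma_\alpha(p))$. Differentiating and comparing upper left entries gives $\beta=M_\alpha^*\beta+d\gamma_\alpha$.

For $a<b$ in $\Lambda$, the closure of $h(\Lambda\cap[a,b])$ is a compact subset of $[0,\delta]^2$, totally ordered by the coordinatewise order. Bridge each of its gaps by a horizontal segment followed by a vertical one. We obtain a monotone, hence rectifiable, path $c[a,b]$ from $h(a)$ to $h(b)$.

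The map $M_\alpha$ is a product of increasing homeomorphisms, and $M_\alpha(h(x))=h(x+w_\alpha)$ on $[l_\alpha,r_\alpha]$. It therefore carries $c[l_\alpha,r_\alpha]$ onto $c[l'_\alpha,r'_\alpha]$. Thus
\[
\psi_\alpha(r_\alpha)-\psi_\alpha(l_\alpha)
=\int_{c[l_\alpha,r_\alpha]}\beta-\int_{c[l'_\alpha,r'_\alpha]}\beta.
\]
Sum over $\alpha$. The left side becomes $-\sum_z\partial_z\psi$. On the right, each of the two families of paths concatenates to $c[0,1]$, so the result is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
By Lemma~\ref{abelian}, there is $\varphi\in\R^{\cA}$ with $\theta(\varphi)=\theta_i$ and $\partial\varphi=0$. By the same lemma, there is a linear map $\rho:\R_0^\Sigma\to E^c$ with $\partial\rho=\Id$. Let $P$ be the orthogonal projection of $\R^\Sigma$ onto $\R^\Sigma_0$. Let $\Pi$ be any correction operator, and define
\[
\Pi'f=\Pi f+\rho\,P\,\partial(f-\Pi f).
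\]
By Lemma~\ref{sums}, vectors in $E^c$ have sums of size at most $n^{o(1)}$. Moreover, $\partial f$ depends only on the values of $f$ at the endpoints. Hence $\Pi'$ is also a correction operator, and by construction $P\partial(f-\Pi'f)=0$ for all $f\in\cB$.

Apply Proposition~\ref{frame} with $\Pi'$ and a small $\delta$. The cocycle $A$ is dense and diverges with exponent $\theta_i$, by Propositions~\ref{dense} and~\ref{diverges}. By (ii), $P\partial\psi=P\partial\varphi=0$. Together with Lemma~\ref{total}, this gives $\partial\psi=0$.

At the endpoints, equation (i) reads
\[
A_\alpha F(l_\alpha)=F(l'_\alpha)\,D(\psi_\alpha(l_\alpha)),\qquad
A_\alpha^{-1}F(r'_\alpha)=F(r_\alpha)\,D(-\psi_\alpha(r_\alpha)).
\]
Multiply these identities along the boundary circle around $z\in\Sigma$, as described in \S\ref{KZ:sec}. The frames at the intermediate points cancel, so the holonomy around $z$ is conjugate to $D(\partial_z\psi)=\Id$. The representation defined by $A$ therefore factors through $\pi_1(X)$.
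\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $g\ge2$, use Theorem~\ref{closed} with $i=2$. If $g=1$, use case (1) of Theorem~\ref{new}.
\end{proof}

\appendix

\section{Correction of functions of bounded variation}\label{app}

\begin{proof}[Proof of Proposition~\ref{correction}]
Let $f\in\cB$. The intervals $T^jI^k_\alpha$, $0\le j<q^k_\alpha$, are disjoint. Each lies in a single $I_\beta$, and $\vep^{(j)}$ is constant on $I^k_\alpha$. Hence the oscillation of $f_k$ on $I^k_\alpha$ is at most $\Var f$. Let $u_k\in\R^{\cA}$ be the vector of averages of $f_k$ over the intervals $I^k_\alpha$. Then
\begin{equation}\label{osc}
\|f_k-u_k\|_\infty\le\Var f.
\end{equation}
Each value of $f_{k+1}-Q^\vep_ku_k$ is a signed sum of at most $\|Q_k\|$ values of $f_k-u_k$. So the vectors $y_k=u_{k+1}-Q^\vep_ku_k$ satisfy
\[
|y_k|\le\|Q_k\|\Var f\le C_\eta e^{\eta k}\Var f
\]
for every $\eta>0$, by (Z1). Define
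\[
\Pi f=u_0+\sum_{k\ge0}Q^\vep(0,k+1)^{-1}P^u_{k+1}\,y_k.
\]
Take $2\eta<\tau$. By (Z3), the series converges uniformly on bounded subsets of $\cB$, so $\Pi$ is linear and bounded. Each term is a linear combination of integrals of $f$ over finitely many intervals. Property (b) thus follows from dominated convergence.

To prove (a), note that $u_l=Q^\vep(0,l)u_0+\sum_{k<l}Q^\vep(k+1,l)\,y_k$. Consequently,
\[
u_l-Q^\vep(0,l)\Pi f
=\sum_{k<l}Q^\vep(k+1,l)P^c_{k+1}\,y_k-\sum_{k\ge l}Q^\vep(l,k+1)^{-1}P^u_{k+1}\,y_k.
\]
By (Z3), the right-hand side has norm at most $C'_\eta(l+1)e^{2\eta l}\Var f$. Since $\eta$ is arbitrarily small, this and \eqref{osc} give $\|(f-\Pi f)_l\|_\infty\le q_l^{o(1)}$. Lemma~\ref{sums}, with $\theta=0$, now yields (a).
\end{proof}

\end{document}
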